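\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\TT}{\mathbb T}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\bq}{\mathbf q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
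\newcommand{\U}{\mathrm U}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}

\title[Anticyclotomic exceptional zeros for $\U(2n)$]{Exceptional zeros of anticyclotomic $p$-adic $L$-functions for $\U(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be an ordinary automorphic representation of minimal weight of a definite unitary group in $2n$ variables, with irreducible Galois representation. Its Friedberg--Jacquet periods, twisted by anticyclotomic characters, are interpolated by a $p$-adic measure. We prove the exceptional zero formula for this measure, for every $n$, at every character of finite order and with any number of split exceptional primes. The leading term is a period times a product of Fontaine--Mazur $\cL$-invariants. For odd symmetric powers of elliptic curves we obtain the exact order of vanishing when the period is non-zero.
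\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mathcal A$ be an elliptic curve over $\Q$ with split multiplicative reduction at $p$. Its $p$-adic $L$-function vanishes at the central point because one of the factors in the interpolation formula does. Mazur, Tate and Teitelbaum \cite{MTT} conjectured that the derivative is the classical central value times an $\cL$-invariant defined by the Tate period. Greenberg \cite{Gr} extended this prediction to ordinary motives of any rank: each vanishing factor should add one to the order of vanishing, and the leading term should involve an invariant of the Galois representation.

Over a CM field the same question can be asked in the anticyclotomic directions. The natural $p$-adic object then interpolates periods, which are square roots of central values. The results closest to ours are the following.
\begin{itemize}
\item For $\GL_2$ in the cyclotomic direction, the formula is due to Greenberg and Stevens \cite{GS} over $\Q$. Spie{\ss} \cite{Sp} and Barrera, Dimitrov and Jorza \cite{BDJ} treat several exceptional primes of a totally real field.
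\item For toric periods on definite quaternion algebras, the anticyclotomic formula at a split prime is due to Bertolini and Darmon \cite{BD}. Molina \cite{Mo} and Bergunde and Gehrmann \cite{BG} prove it over totally real fields.
\item In higher rank there are cyclotomic formulas for Siegel modular forms \cite{LR} and for $\GL_3$ \cite{BGW1}, and comparisons between automorphic and Fontaine--Mazur $\cL$-invariants of Steinberg representations \cite{GR, BGW2}.
\end{itemize}

This paper proves the anticyclotomic formula for the unitary Friedberg--Jacquet periods, which are the analogue of toric periods in rank $2n$.

Let $F\neq\Q$ be a totally real field and $K/F$ a totally imaginary quadratic extension. Let $V_1,V_2$ be totally positive definite hermitian spaces over $K$ of dimension $n\geq1$, and put
\[
G=\U(V_1\oplus V_2),\quad H=\U(V_1)\times\U(V_2),\quad \nu(h_1,h_2)=\frac{\det h_1}{\det h_2}\in\U_1 .
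\]
We assume that $G$ is quasi-split at all finite places. Let $S$ be a non-empty set of primes of $F$ above $p$ which split in $K$. For an open compact subgroup $C^S\subset \U_1(\A_f^S)$, class field theory identifies
\[
\cG=\U_1(F)\backslash \U_1(\A_f)/C^S
\]
with the Galois group of an anticyclotomic extension of $K$. It is the product of a finite group and a free $\Z_p$-module of rank $\sum_{\p\in S}[F_\p:\Q_p]$. The period of an automorphic form $\varphi$ on $G$ against a character $\chi$ of $\cG$ is
\begin{equation}\label{period}
\cP_\chi(\varphi)=\int_{H(F)\backslash H(\A_f)}\varphi(h)\chi(\nu(h))\,dh .
\end{equation}

Let $\pi$ be an automorphic representation of $G$, trivial at the infinite places. We make two assumptions throughout:
\begin{itemize}
\item[(A1)] its $p$-adic Galois representation $\rho_\pi$ is irreducible;
\item[(A2)] $\pi_\p$ is ordinary and self-dual for every $\p\in S$.
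\end{itemize}
Fix a non-zero ordinary vector $\phi\in\pi$, and let $\pi(\phi)\simeq\bigotimes_{\p\in S}\pi_\p$ be its span under $G_S=\prod_{\p\in S}G(F_\p)$. In \S\ref{measure} we attach to $\phi$ a bounded measure $\mu_\phi$ on $\cG$, its anticyclotomic $p$-adic $L$-function. We also define a vector $\phi_\chi\in\pi(\phi)$ for every character $\chi$ of finite order.

At $\p\in S$ the representation $\rho_\pi$ has a flag with graded pieces $\cyc^{1-i}\delta_{\p,i}$, where $\delta_{\p,1},\dots,\delta_{\p,2n}$ are smooth characters of $F_\p^\times$. We call $\p$ \emph{exceptional} for $\chi$ if $\chi_\p=\delta_{\p,n}$. In that case $\delta_{\p,n}=\delta_{\p,n+1}$, and the middle step of the flag has a Kummer class $\bq_\p\in F_\p^\times\widehat\otimes\,\overline\Q_p$, defined up to a scalar, with $\ord(\bq_\p)\neq0$. The Fontaine--Mazur $\cL$-invariant of a continuous homomorphism $\ell:\cG\to\Q_p$ is
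\[
\cL_\p(\ell)=\ell_\p(\bq_\p)/\ord(\bq_\p).
\]

\begin{theorem}\label{main}
Let $\chi$ be a character of $\cG$ of finite order. Let $S_\chi\subseteq S$ be its set of exceptional primes, and $r=\#S_\chi$. For every continuous homomorphism $\ell:\cG\to\Q_p$,
\[
\int_\cG\chi\,\ell^k\,d\mu_\phi=0\quad(0\leq k<r),\qquad
\frac1{r!}\int_\cG\chi\,\ell^r\,d\mu_\phi=\cP_\chi(\phi_\chi)\prod_{\p\in S_\chi}\cL_\p(\ell).
\]
Moreover, $\cP_\chi(\phi_\chi)\neq0$ if and only if $\cP_\chi$ is non-zero on $\pi(\phi)$.
\end{theorem}

For $r=0$ this is the interpolation property. In general $\phi_\chi$ is normalized by removing the vanishing factors $1-(\delta_{\p,n}\chi_\p^{-1})(\varpi_\p)$ from that property; see Proposition \ref{exc} and Remark \ref{gamma}. There is no condition on $p$, on the degrees $[F_\p:\Q_p]$, on the tame level or on the residual representation. The representation $\pi_\p$ need not be a twist of the Steinberg representation.

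\begin{corollary}\label{sym}
Suppose that $\rho_\pi\simeq\mathrm{Sym}^{2n-1}H^1(\mathcal A_{\overline K},\overline\Q_p)$, where $\mathcal A/F$ is an elliptic curve with split multiplicative reduction at the primes of $S$. If $\cP_\chi$ is non-zero on $\pi(\phi)$, then $\mu_\phi$ vanishes at $\chi$ to order exactly $\#\{\p\in S:\chi_\p=1\}$. If in addition $S=\{\p\}$ and $F_\p=\Q_p$, then $\cP_{\chi'}$ is non-zero on $\pi$ for all but finitely many finite order characters $\chi'$ which agree with $\chi$ on the torsion of $\cG$.
\end{corollary}

Our statements concern periods. Their squares are expected to be, up to local factors, the twisted central values of the standard $L$-function of $\pi$; see \cite{CG, LXZ} for results in this direction. We neither prove nor use such an identity. Measures of the type of $\mu_\phi$ belong to the general theory of \cite{Lo}, and Graham \cite{Gra} interpolates the corresponding periods in signature $(1,2n-1)$. What is new here is the formula at the exceptional zeros. The conditions that $F\neq\Q$ and that $G$ is quasi-split enter only through Theorem \ref{galois}.

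\subsection*{Outline of the proof}
The representation $\pi_\p$ is a quotient of a space of sections on the Grassmannian of $n$-planes in $F_\p^{2n}$, where $H(F_\p)$ has an open orbit. We define $\mu_\phi$ using sections supported on this orbit. For $n=1$ this is the construction of Spie{\ss} \cite{Sp} and Molina \cite{Mo}.

The complement of the open orbit is a union of two divisors. In \S\ref{local} we show that only their generic parts contribute to coinvariants, and only at exceptional primes. Each divisor gives a way of dividing a section on the open orbit by an Euler factor.

In \S\ref{families} we deform $\phi$ infinitesimally, with one weight variable $w_\p$ for each exceptional prime, and we deform $\chi$ to $\chi\exp(t\ell)$. The two divisors at $\p$ give factorizations of the resulting function of $(w,t)$ on the two hyperplanes $w_\p=\pm t$. These are improved $p$-adic $L$-functions in the sense of Greenberg and Stevens \cite{GS}, and we use them for subsets of the primes, as in \cite{BDJ}. The Galois cohomology argument of \cite{GS} shows that the Euler factor on both hyperplanes is $t\cL_\p(\ell)$ to first order. A lemma on polynomials in \S\ref{formula} then determines the leading term at $w=0$.

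\subsection*{Notation}
We fix an isomorphism $\C\simeq\overline\Q_p$ and a finite extension $E/\Q_p$, which we enlarge when necessary. We write $\A_f$ for the finite adeles of $F$. The Haar measure in \eqref{period} has total mass one.

For $\p\in S$ we choose a prime of $K$ above $\p$ and bases of $V_1,V_2$ at that prime. This identifies $G(F_\p)$ with $\GL_{2n}(F_\p)$, $H(F_\p)$ with the block diagonal subgroup and $\U_1(F_\p)$ with $F_\p^\times$. The restrictions of $\chi$ and $\ell$ to $F_\p^\times$ are $\chi_\p$ and $\ell_\p$.

In $\GL_m$ we write $B=TN$ for the upper Borel subgroup, $\bar B$ for the lower one and $\bar P_i\supset\bar B$ for the parabolic subgroup attached to the $i$-th simple root. Induction is unnormalized. The modulus character of a group $Q$ is $\Delta_Q=|\det \mathrm{Ad}|$, and $X_Q$ denotes the coinvariants of a $Q$-module $X$.

\section{Local theory}\label{local}

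Let $k/\Q_p$ be a finite extension, with uniformizer $\varpi$ and residue field of order $q$. Let $A$ be a finite local $E$-algebra with maximal ideal $\m$ and residue field $E$. A bar over a character denotes reduction modulo $\m$. Representations in this section are smooth.

\subsection{Ordinary representations}
A tuple $\delta=(\delta_1,\dots,\delta_m)$ of smooth characters $k^\times\to A^\times$ is \emph{admissible} if the $\bar\delta_i$ take values in $\cO_E^\times$ and if $\delta_i=\delta_{i+1}$ whenever $\bar\delta_i=\bar\delta_{i+1}$. Its \emph{blocks} are the maximal intervals of indices on which it is constant. Put
\[
\St(\delta)=\Ind_{\bar B}^{\GL_m(k)}\delta\Big/\sum_{i:\ \delta_i=\delta_{i+1}}\Ind_{\bar P_i}^{\GL_m(k)}\delta .
\]
This is the normalized parabolic induction of the twisted Steinberg representations
\begin{equation}\label{blocks}
\St_{b-a+1}\otimes\delta_a|\cdot|^{(m+1-a-b)/2},\qquad [a,b]\text{ a block}.
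\end{equation}

\begin{lemma}\label{jacquet}
\begin{itemize}
\item[(i)] If $A=E$, then $\St(\delta)$ is absolutely irreducible and generic. Its contragredient is $\St(\delta_m^{-1},\dots,\delta_1^{-1})$.
\item[(ii)] Let $P'\supseteq B$ be the parabolic subgroup of type $(d,m-d)$, with unipotent radical $N'$. Then $\St(\delta)_{N'}\otimes\Delta_{P'}^{-1}$ is the direct sum of its \emph{ordinary part}
\[
\St(\delta_1,\dots,\delta_d)\otimes_A\St(\delta_{d+1},\dots,\delta_m)
\]
and a summand on which $\diag(\varpi1_d,1_{m-d})$ is killed by a polynomial in $E[X]$ whose roots have positive valuation.
\end{itemize}
\end{lemma}

\begin{proof}
The cuspidal support consists of the characters $\delta_i|\cdot|^{(m+1)/2-i}$. Compare the $p$-adic valuations of their values at $\varpi$. Two of them can have ratio $|\cdot|^{\pm1}$ only if their indices are consecutive, and then they belong to the same block. So the segments \eqref{blocks} are unlinked, and (i) follows from \cite{Ze}.

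By the geometric lemma \cite{BZ}, the module in (ii) has a filtration indexed by the $d$-element subsets $Y\subseteq\{1,\dots,m\}$ which meet each block in an initial segment. The element $\diag(\varpi1_d,1_{m-d})$ acts on the piece indexed by $Y$ as
\[
q^{\sum_{y\in Y}y-d(d+1)/2}\prod_{y\in Y}\delta_y(\varpi).
\]
The exponent of $q$ is positive unless $Y=\{1,\dots,d\}$, which gives the ordinary part.
\end{proof}

\subsection{Orbits on the Grassmannian}
For the rest of this section $G=\GL_{2n}(k)$, $H=\GL_n(k)\times\GL_n(k)$ and $V=k^{2n}=V_1\oplus V_2$. Let $\bar P$ be the stabilizer of $V_2$. Let $(\delta_1,\dots,\delta_n)$ and $(\delta_{n+1},\dots,\delta_{2n})$ be admissible tuples, and put
\[
\sigma_1=\St(\delta_1,\dots,\delta_n),\quad \sigma_2=\St(\delta_{n+1},\dots,\delta_{2n}),\quad \sigma=\sigma_1\otimes_A\sigma_2,\quad I=\Ind_{\bar P}^G\sigma .
\]
The map $g\mapsto W=g^{-1}V_2$ identifies $\bar P\backslash G$ with the Grassmannian of $n$-planes. Its $H$-orbits are
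\[
\Omega_{ij}=\{W:\dim W\cap V_1=i,\ \dim W\cap V_2=j\},\qquad i+j\leq n .
\]
Write $(g_{11}\ g_{12})$ for the top $n$ rows of $g$, and consider the open sets
\[
\Omega^+=\{\det g_{11}\neq0\}=\bigcup_j\Omega_{0j},\quad \Omega^-=\{\det g_{12}\neq0\}=\bigcup_i\Omega_{i0},\quad\Omega^\circ=\Omega_{00}.
\]
Let $I^+,I^-,I^\circ\subseteq I$ be the sections with compact support in these sets. Each of $I,I^\pm$ has an $H$-stable filtration, starting with $I^\circ$, whose graded pieces are the spaces $I_{ij}$ of compactly supported sections on the relevant orbits.

On the preimage of $\Omega^\circ$ in $G$ define
\[
x(g)=\frac{\det g_{12}}{\det g_{11}},\qquad y(g)=\frac{\det g_{11}\det g_{12}}{\det g}.
\]
For $b\in\bar P$ and $h\in H$, with $\nu$ inflated to $\bar P$, we have
\begin{equation}\label{xy}
x(bgh)=x(g)\nu(h)^{-1},\qquad y(bgh)=\nu(b)y(g).
\end{equation}
For $\epsilon=\pm1$, the function $yx^{-\epsilon}$ extends to a continuous $k^\times$-valued function on the preimage of $\Omega^\epsilon$.

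\begin{lemma}\label{orbits}
Let $R$ be a commutative $A$-algebra, $\eta:k^\times\to R^\times$ a smooth character and $J_{ij}=(I_{ij}\otimes_AR(\eta\circ\nu))_H$.
\begin{itemize}
\item[(i)] There is a non-zero $P_{ij}\in E[X]$ such that $P_{ij}(\eta(\varpi)^{2(j-i)})$ kills $J_{ij}$. If $ij\neq0$, its roots have positive valuation. The module $J_{00}$ is cyclic.
\item[(ii)] Suppose that $R$ is local with residue field $E$, and that the reduction of $\eta$ has finite order. Then $J_{ij}=0$ for $i+j\geq2$. For $i+j=1$ the module $J_{ij}$ is cyclic, and it is killed by
\[
\delta_{n+1}(a)\eta(a)^{i-j}-1\quad\text{and}\quad\delta_n(a)\eta(a)^{j-i}-1\qquad(a\in k^\times).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix $W\in\Omega_{ij}$, and put $d=i+j$ and $W_l=W\cap V_l$ for $l=1,2$. We can write $V_l=W_l\oplus C\oplus Z_l$, with $\dim Z_1=j$ and $\dim Z_2=i$, so that $W$ is the sum of $W_1$, $W_2$ and the diagonal copy of $C$. The stabilizer $Q\subseteq H$ of $W$ has Levi factor
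\[
\GL(W_1)\times\GL(W_2)\times\GL(C)\times\GL(Z_1)\times\GL(Z_2).
\]
Its unipotent radical $U_Q$ has Lie algebra
\[
\bigoplus_{l=1,2}\Hom(C,W_l)\oplus\Hom(Z_l,C)\oplus\Hom(Z_l,W_l).
\]
By Frobenius reciprocity, $J_{ij}=(\sigma\otimes\Delta_Q^{-1}\otimes R(\eta\circ\nu))_Q$. Here $Q$ acts on $\sigma_2$ through $\GL(W)$ and on $\sigma_1$ through $\GL(V/W)$.

The group $U_Q$ maps onto the product of the unipotent radicals of two parabolic subgroups. The first is the stabilizer of $W_1\oplus W_2$ in $\GL(W)$. The second is the stabilizer in $\GL(V/W)$ of the kernel of $V/W\to Z_1\oplus Z_2$. The kernel of the map on $U_Q$ is $\bigoplus_l\Hom(Z_l,W_l)$, of dimension $2ij$. Hence $X=(\sigma\otimes\Delta_Q^{-1})_{U_Q}$ is the tensor product of two modules as in Lemma \ref{jacquet}(ii), twisted by the inverse modulus of this kernel.

Let $s\in Q$ act by $\varpi$ on the $W_l$, by $1$ on $C$ and by $\varpi^{-1}$ on the $Z_l$. It acts on the kernel by $\varpi^2$. So its eigenvalues on $X$ have the form $q^{4ij}\lambda$ with $\lambda\in\cO_E$, and $\lambda$ is a unit only on the tensor product $X^{\ord}$ of the two ordinary parts. On the coinvariants, $s$ acts on $X$ as $\eta(\nu(s))^{-1}=\eta(\varpi)^{2(j-i)}$. This proves the assertions about $P_{ij}$.

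Under the hypothesis of (ii), a polynomial whose roots have positive valuation takes a unit value at $\eta(\varpi)^{2(j-i)}$. Thus $J_{ij}=0$ if $ij\neq0$. If $ij=0$, only $X^{\ord}$ contributes. One of the $W_l$ then has dimension $d$, and $\GL(W_l)$ acts on $X^{\ord}$ through the factor $\St(\delta_{n+1},\dots,\delta_{n+d})$. For $d\geq2$ this factor has no $\SL_d(k)$-coinvariants, by Lemma \ref{jacquet}(i) and the nilpotence of $\m$.

For $d\leq1$, the reduction of $X^{\ord}$ modulo $\m$ is a tensor product of two irreducible admissible representations of $\GL(C)$. Its coinvariants have dimension at most one, so $(X^{\ord})_{\GL(C)}$ is a cyclic $A$-module. Since $\nu$ is trivial on $\GL(C)$, this proves cyclicity. For $d=0$ we have $X=X^{\ord}$, and no hypothesis on $R$ is needed.

Finally let $d=1$. A scalar $a$ on $W_1\oplus W_2$ acts on $X^{\ord}$ by $\delta_{n+1}(a)$, and its image under $\nu$ is $a^{i-j}$. A scalar $a$ on $Z_1\oplus Z_2$ acts by $\delta_n(a)$, and its image is $a^{j-i}$.
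\end{proof}

\subsection{Test vectors}\label{test}
In this subsection $A=E$, and $\tau=\St(\delta_1,\dots,\delta_{2n})$ is assumed tempered and self-dual. It is a quotient of $I$. Self-duality means that $\delta_{2n+1-i}=\delta_i^{-1}$, so $\sigma_2$ is the contragredient of $\sigma_1$. Let $\langle\cdot\rangle:\sigma\to E$ be the pairing.

We identify $f\in I^+$ with the function $X\mapsto f\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$ in $C_c^\infty(\mathrm M_n(k),\sigma)$. Then $x=\det X$ and $(hf)(X)=\sigma(h)f(h_1^{-1}Xh_2)$. The linear form
\[
f\longmapsto\int_{\GL_n(k)}\langle\sigma(1,X)f(X)\rangle\,d^\times X,\qquad \mathrm{vol}(\GL_n(\cO_k))=1,
\]
on $I^\circ$ is $H$-invariant. Fix an $H(\cO_k)$-invariant section $f^\circ$, supported on $\GL_n(\cO_k)$, on which it takes the value $1$. By Lemma \ref{orbits}(i), $f^\circ$ spans $I^\circ_H$.

Let $\xi$ be a character of $k^\times$ of finite order. By \eqref{xy}, multiplication by $\xi(x)$ is an $H$-isomorphism $I^\circ\to I^\circ\otimes(\xi\circ\nu)$. Put $f^\circ_\xi=f^\circ\xi(x)$.

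If $\delta_n$ has finite order, temperedness and \eqref{blocks} force the block $[a,b]$ containing $n$ to satisfy $a+b=2n+1$. Hence $\delta_n=\delta_{n+1}=\delta_n^{-1}$. In particular the conditions $\xi=\delta_n$ and $\xi=\delta_n^{-1}$ are equivalent. When they hold we call $\xi$ \emph{exceptional}.

\begin{proposition}\label{nonexc}
If $\xi$ is not exceptional, then $f^\circ_\xi$ spans $(\tau\otimes(\xi\circ\nu))_H$.
\end{proposition}

\begin{proof}
Lemma \ref{orbits}(ii), with $R=E$ and $\eta=\xi$, gives $J_{ij}=0$ for $(i,j)\neq(0,0)$.
\end{proof}

Now let $\xi$ be exceptional. Let $R$ be the localization of $E[z]$ at $z=1$, and let $\eta=\xi z^{-\ord}$. For an $H$-module $X$ write $M(X)=(X\otimes R(\eta\circ\nu))_H$, and write $[f]$ for the class of $f\in X$.

\begin{proposition}\label{exc}
For $\epsilon=\pm1$, the module $M(I^\epsilon)$ is free of rank one. It is generated by the class of a section $f^\epsilon\in I^\epsilon$ such that
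\begin{equation}\label{divide}
(1-z)[f^\epsilon]=u^\epsilon[f^\circ_\xi],\qquad u^\epsilon\in R,\quad u^\epsilon(1)=1 .
\end{equation}
The images of $f^+$ and $f^-$ in $(\tau\otimes(\xi\circ\nu))_H$ are equal, and they span this space.
\end{proposition}

\begin{proof}
For $f\in I^+$ put
\[
Z(f)=\int_{\GL_n(k)}\langle\sigma(1,X)f(X)\rangle\,\xi(\det X)^{-1}z^{\ord\det X}\,d^\times X\in E((z)).
\]
With $z=q^{-s}$, these are the Godement--Jacquet integrals of $\sigma_2\otimes\xi^{-1}$. By \cite{GJ, Ja} they span the fractional ideal of $\C[z^{\pm1}]$ generated by
\[
L\bigl(s-\tfrac{n-1}2,\sigma_2\otimes\xi^{-1}\bigr)=\prod_aL(s+1-a,\delta_{n+a}\xi^{-1}),
\]
where $n+a$ runs over the first indices of the blocks of $(\delta_{n+1},\dots,\delta_{2n})$. The factor with $a=1$ is $(1-z)^{-1}$. The others are regular at $z=1$, because $q^{a-1}$ is not a $p$-adic unit. So $Z$ induces a surjection $M(I^+)\to(1-z)^{-1}R$.

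The cyclic module $M(I^\circ)$ is mapped into $R$, and $Z(f_\xi^\circ)=1$. So $M(I^\circ)$ is free on $[f^\circ_\xi]$ and embeds in $M(I^+)$. The quotient has dimension at most one over $E$, by Lemma \ref{orbits}(ii). Therefore $Z$ is an isomorphism. This proves the first assertions for $\epsilon=1$.

The matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ exchanges $I^+$ and $I^-$, preserves $I^\circ$, normalizes $H$ and inverts $\nu$. As $\xi^2=1$, it follows that $M(I^-)$ is free of rank one and that $M(I^\circ)=(1-z)M(I^-)$. This gives $f^-$.

By Lemma \ref{orbits}(ii), $M(\tau)$ is generated by $[f^+]$ and $[f^-]$. Its fibre at $z=1$ is $\tau'_H$, where $\tau'=\tau\otimes(\xi\circ\det)$. Jacquet and Rallis \cite{JR} proved that an irreducible admissible representation of $G$ has at most one $H$-invariant linear form, up to a scalar. Thus $M(\tau)$ is cyclic.

We claim that $M(\tau)$ is not torsion. If it were, Lemma \ref{orbits}(i) would show that the analogous module over $E[z^{\pm1}]$ is killed by a non-zero Laurent polynomial. Now $\tau'$ is generic, and it is induced from a Steinberg representation of even rank and from pairs of mutually dual discrete series. Such a representation has a Shalika model \cite{Ma1, Ma2}. For every $s$ with large real part, the Friedberg--Jacquet integral \cite[Proposition 3.1]{FJ} is then a non-zero linear form on $\tau'$ which transforms under $H$ by $|\nu|^{1/2-s}$. So the module has a non-zero fibre at infinitely many values of $z$, and the claim follows.

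Hence $M(\tau)$ is free of rank one over the discrete valuation ring $R$. By \eqref{divide}, $u^-[f^+]=u^+[f^-]$ in $M(\tau)$. Setting $z=1$ completes the proof.
\end{proof}

\begin{remark}\label{gamma}
This remark explains the normalization and is not used later. Let $\mathcal S$ be a Shalika functional on $\tau$ for an additive character $\psi$. Its restriction to $I^+$ is a multiple of $f\mapsto\int\langle f(X)\rangle\psi(-\mathrm{tr}X)\,dX$. So the Friedberg--Jacquet integral $\int\mathcal S(\diag(g,1)f)\,\xi(\det g)\,d^\times g$ is a Godement--Jacquet integral of the Fourier transform of $f$. By the local functional equation, its value at $f^\circ_\xi$ is a constant independent of $\xi$ times
\[
\prod_{i=1}^n\gamma(1-i,\delta_{n+i}\xi^{-1},\psi^{-1}).
\]
This is the usual modified Euler factor at $p$. Its first term vanishes when $\xi$ is exceptional, and \eqref{divide} removes the vanishing factor.
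\end{remark}

\subsection{Euler factors in a deformation}
We return to a general $A$. Assume that $\bar\delta$ is as in \S\ref{test}, that $\xi$ is exceptional, and that $\delta_n/\delta_{n+1}=\alpha^{\ord}$ with $\alpha\in1+\m$. Lift $f^\circ$ and $f^\pm$ to sections in $I^\circ$ and $I^\pm$, with $f^\circ$ still invariant under $H(\cO_k)$. We keep the same names for the lifts.

\begin{proposition}\label{euler}
For $\epsilon=\pm1$ there is $v^\epsilon\in1+\m$ such that
\[
[f^\circ_\xi]=\cE^\epsilon[f^\epsilon]\ \text{ in }(I^\epsilon\otimes(\xi\circ\nu))_H,\qquad\cE^\epsilon=\tfrac12(1-\alpha^{-\epsilon})v^\epsilon .
\]
\end{proposition}

\begin{proof}
Define $M(\cdot)$ as above, with $R$ the localization of $A[z]$ at $(\m,z-1)$. By Nakayama's lemma, $[f^\circ_\xi]$ generates the cyclic module $M(I^\circ)$. By Lemma \ref{orbits}(ii), the cokernel of $M(I^\circ)\to M(I^\epsilon)$ is a quotient of $J_{01}$ if $\epsilon=1$, and of $J_{10}$ if $\epsilon=-1$. Taking the ratio of the two relations in that lemma at $a=\varpi$, we see that it is killed by $1-\alpha^{-\epsilon}z^2$. Thus
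\[
\tfrac12(1-\alpha^{-\epsilon}z^2)[f^\epsilon]=u[f^\circ_\xi]
\]
for some $u\in R$. Modulo $\m$ the class $[f^\circ_\xi]$ is not torsion, so \eqref{divide} gives $u\equiv\frac12(1+z)u^\epsilon$. Hence $u(1)\in1+\m$. Set $z=1$ and $v^\epsilon=u(1)^{-1}$.
\end{proof}

\section{Ordinary forms and the anticyclotomic measure}\label{global}

We return to the global notation. The groups $\bar B,T,N$ are now subgroups of $G_S$, and $T_0,N_0$ are the groups of integral points of $T,N$. An element $t\in T$ with $tN_0t^{-1}\subseteq N_0$ acts on $N_0$-invariant vectors by $v\mapsto\sum_{u\in N_0/tN_0t^{-1}}utv$. A smooth eigenvector is \emph{ordinary} if its eigenvalues are $p$-adic units. These eigenvalues define a character $(\delta_{\p,i})_{\p,i}$ of $T$. An irreducible representation has at most one line of ordinary vectors, with no further generalized eigenvectors, since the exponents of its Jacquet module then have distinct valuations.

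\subsection{Galois representations}
Let $\Gal_\p\subset\Gal(\overline K/K)$ be a decomposition group at the chosen prime above $\p$. We use the normalizations of \cite{Ge} for local class field theory and for the following known result.

\begin{theorem}\label{galois}
Let $\pi'$ be an automorphic representation of $G$, trivial at the infinite places. There is a continuous semisimple representation $\rho_{\pi'}:\Gal(\overline K/K)\to\GL_{2n}(\overline\Q_p)$ with the following properties.
\begin{itemize}
\item[(i)] At a split prime not above $p$ where $\pi'$ is unramified, $\rho_{\pi'}$ is unramified, and the trace of Frobenius is the eigenvalue of the standard Hecke operator.
\item[(ii)] If $\p\in S$ and $\pi'_\p$ is ordinary with character $(\delta'_i)$, then $\rho_{\pi'}|_{\Gal_\p}$ has a stable flag with $\Fil_i/\Fil_{i-1}\simeq\cyc^{1-i}\delta'_i$.
\item[(iii)] If $\rho_{\pi'}$ is irreducible and $\p\in S$, then $\pi'_\p$ is tempered. It corresponds to the Weil--Deligne representation of $\rho_{\pi'}|_{\Gal_\p}$, monodromy included.
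\end{itemize}
\end{theorem}

This combines base change \cite[Corollaire 5.3]{La}, the construction in \cite{CH} and local-global compatibility \cite{Ca1, Ca2}. In (iii), irreducibility forces the base change to be cuspidal. Part (ii) follows from compatibility at $\p$ by weak admissibility; see \cite[\S2.7]{Ge} and \cite[Theorem 2.4]{Th}, where the argument treats one prime at a time.

By (A1) and (iii), $\pi_\p$ is tempered and hence generic for $\p\in S$. By the Chebotarev density theorem and (iii),
\begin{equation}\label{rigid}
\text{if $\pi'_v\simeq\pi_v$ for almost all split $v$, then $\pi'_\p\simeq\pi_\p$ for all $\p\in S$.}
\end{equation}

\subsection{Hida theory}
Let $U^S\subset G(\A_f^S)$ be an open compact subgroup fixing $\phi$. We take it so small that $\nu(U^S\cap H(\A_f^S))\subseteq C^S$ and that $\prod_{\p\in S}\GL_{2n}(\cO_{F_\p})$ acts freely on $G(F)\backslash G(\A_f)/U^S$. Let $\cC$ be the Banach space of continuous $E$-valued functions on this compact set. It has commuting actions of $G_S$ and of the spherical Hecke algebra $\cH$ at the split primes outside a sufficiently large finite set.

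Let $\Ord\subset\cC^{N_0}$ be the ordinary part. It is a representation of $T$. From now on $\Ind$ denotes continuous induction. We use two standard facts.
\begin{itemize}
\item[(H1)] We have $\Ord=\Hom_{\mathrm{cont}}(\mathbb M,E)$, where $\mathbb M$ is a finitely generated projective module over $\Lambda=\cO_E[[T_0]]$. The vectors fixed by an open subgroup of $T_0$ are the classical ordinary forms.
\item[(H2)] Let $D$ be a finite $E$-algebra and $\cN\subset\Ord\otimes D$ a finite-dimensional $T$-stable subspace. There is a unique continuous $G_S$-map
\[
\Phi:\Ind_{\bar B}^{G_S}\cN\longrightarrow\cC\otimes D
\]
which, for each $m\in\cN$, sends the function supported on $\bar BN_0$ with value $m$ on $N_0$ to $m$.
\end{itemize}
The first is Hida's control theorem; see \cite[\S2.5]{Ge}. Its proof applies to any set $S$: the forms of finite level are free over the group ring of the diamond operators, and the ordinary part does not depend on the depth of the $\Gamma_0$-level. The second is Emerton's adjunction \cite[Theorem 4.4.6]{Em}. By uniqueness, $\Phi$ commutes with $D$ and $\cH$ when they preserve $\cN$.

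\subsection{The measure}\label{measure}
Let $\delta=(\delta_\p)_{\p\in S}$ be the character of $\phi$. Applying (H2) to $E\phi$ gives a map $\Phi_0:\Ind_{\bar B}^{G_S}\delta\to\cC$, which sends the smooth vectors onto $\pi(\phi)$. Write $\bar P_{\p,i}\supset\bar B$ for the parabolic subgroup of $G_S$ attached to the $i$-th simple root at $\p$. Suppose that $\delta_{\p,i}=\delta_{\p,i+1}$. The smooth vectors of $\Ind_{\bar P_{\p,i}}^{G_S}\delta$ are dense and have no generic subquotient, so $\Phi_0$ kills this subspace. In particular $\pi_\p=\St(\delta_\p)$, and \S\ref{test} applies at every $\p\in S$.

Let $f=\otimes f_\p\in\bigotimes_\p I_\p$, and let $\beta$ be a continuous function on a neighbourhood of its support in $\prod_\p\bar P\backslash G(F_\p)$. Lift each $f_\p$ to a smooth vector of the principal series, with the same support in the Grassmannian. Multiply the product of the lifts by $\beta$ and apply $\Phi_0$. We denote the result by $\Phi_0(f\beta)$. It does not depend on the lifts. Indeed, two lifts differ by a sum of vectors induced from the $\bar P_{\p,i}$ with $i\neq n$, and these subspaces are stable under multiplication by functions on the Grassmannian.

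Put $f^\circ=\otimes_\p f^\circ_\p$, and regard $x=(x_\p)_\p$ as a function with values in $\prod_\p F_\p^\times\subset\U_1(\A_f)$.

\begin{definition}
For a continuous function $u:\cG\to E$, set
\[
\int_\cG u\,d\mu_\phi=\int_{H(F)\backslash H(\A_f)}\Phi_0\bigl(f^\circ\cdot u(\nu(h)x)\bigr)(h)\,dh .
\]
\end{definition}

By \eqref{xy}, the integrand is right invariant under a fixed open compact subgroup of $H(\A_f)$. So the integral is a finite sum with coefficients independent of $u$. As $\Phi_0$ is continuous, $\mu_\phi$ is a bounded measure.

We use the notation \eqref{period} for any continuous $\varphi$ and $\chi$ for which the integrand is locally constant. Then
\begin{equation}\label{equiv}
\cP_\chi(h\varphi)=\chi(\nu(h))^{-1}\cP_\chi(\varphi)\qquad(h\in H(F_\p),\ \p\in S).
\end{equation}
For every continuous character $\chi$ of $\cG$ with values in a finite $E$-algebra,
\begin{equation}\label{interp}
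\int_\cG\chi\,d\mu_\phi=\cP_\chi\bigl(\Phi_0(f^\circ\chi(x))\bigr).
\end{equation}

\begin{definition}
For $\chi$ of finite order, put
\[
\phi_\chi=\Phi_0\Bigl(\bigotimes_{\p\in S_\chi}f_\p^+\otimes\bigotimes_{\p\notin S_\chi}f^\circ_\p\chi_\p(x_\p)\Bigr)\in\pi(\phi).
\]
\end{definition}

By \eqref{equiv}, the restriction of $\cP_\chi$ to $\pi(\phi)$ factors through $\bigotimes_\p(\pi_\p\otimes(\chi_\p\circ\nu))_{H(F_\p)}$. Propositions \ref{nonexc} and \ref{exc} now give the following, which includes the last assertion of Theorem \ref{main}.

\begin{proposition}\label{testglobal}
The form $\cP_\chi$ is non-zero on $\pi(\phi)$ if and only if $\cP_\chi(\phi_\chi)\neq0$. The value $\cP_\chi(\phi_\chi)$ does not change if some of the $f^+_\p$ are replaced by $f^-_\p$.
\end{proposition}

\section{Ordinary families and $\cL$-invariants}\label{families}

Suppose that $\delta_{\p,i}=\delta_{\p,i+1}$. The subquotient $\Fil_{i+1}/\Fil_{i-1}$ of $\rho_\pi|_{\Gal_\p}$ defines, up to a scalar, a class
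\[
\bq_{\p,i}\in H^1(F_\p,E(1))=F_\p^\times\widehat\otimes E .
\]
The indices $i$ and $i+1$ lie in one block, so this subquotient has non-zero monodromy by Theorem \ref{galois}(iii). Hence $\ord(\bq_{\p,i})\neq0$. The class $\bq_\p$ of the introduction is $\bq_{\p,n}$.

\subsection{An infinitesimal family}
Fix $\chi$ and $\ell$ as in Theorem \ref{main}. Let $D$ be the quotient of $E[w_\p:\p\in S_\chi]$ by the monomials of degree $r+1$, and let $\n$ be its maximal ideal. Put $w_\p=0$ for $\p\notin S_\chi$, and define
\[
\kappa_\p=\exp(w_\p\ell_\p):F_\p^\times\longrightarrow D^\times,\qquad\kappa=\prod_{\p\in S}\kappa_\p .
\]
Consider the submodule of $\Ord\otimes D$ on which $T_0$ acts by $\delta\cdot(\kappa\circ\nu)$. By (H1) it equals $\Hom_\Lambda(\mathbb M,D)$. So it is finite free over $D$, and its reduction modulo $\n$ is a space of classical forms. Let $\cN$ be its generalized eigenspace for $\cH$ and $T$ with the eigenvalues of $\phi$. This is a direct summand, and $\phi\in\cN/\n\cN$.

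Let $A\subseteq\End_D(\cN)$ be the $D$-algebra generated by $\cH$ and $T$. It is commutative and local, with maximal ideal $\m$ and residue field $E$. The operators $\cH$ and $T$ act semisimply on classical ordinary forms, so
\begin{equation}\label{mn}
\m\cN=\n\cN,\qquad\text{and hence}\qquad\m^{r+1}\cN=0 .
\end{equation}
The group $T$ acts on $\cN$ by $\tilde\delta\cdot(\kappa\circ\nu)$, where $\tilde\delta:T\to A^\times$ lifts $\delta$ and $\tilde\delta/\delta$ is unramified.

\begin{lemma}\label{flag}
There is a continuous lift $\rho_A:\Gal(\overline K/K)\to\GL_{2n}(A)$ of $\rho_\pi$ which has, for each $\p\in S$, a $\Gal_\p$-stable flag of direct summands with graded characters
\[
\psi_i=\cyc^{1-i}\tilde\delta_{\p,i}\kappa_\p\quad(i\leq n),\qquad\psi_i=\cyc^{1-i}\tilde\delta_{\p,i}\kappa_\p^{-1}\quad(i>n).
\]
\end{lemma}

\begin{proof}
Let $\TT\subseteq\End_\Lambda(\mathbb M)$ be the finite $\Lambda$-algebra generated by the integral Hecke operators and $T$. By (H1), classical forms are dense in $\Ord$, and $\TT$ acts semisimply on them. So the classical eigensystems embed the compact ring $\TT$ in a product of fields. By Theorem \ref{galois}(i) and Chebotarev density, their Galois representations are interpolated by a continuous pseudo-character $\mathrm{tr}:\Gal(\overline K/K)\to\TT$.

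The action of $T$ defines characters $\Gal_\p\to\TT^\times$ lifting the $\psi_i$, which we denote by the same letters. By Theorem \ref{galois}(ii),
\[
\mathrm{tr}\bigl(\gamma\,(g_1-\psi_1(g_1))\cdots(g_{2n}-\psi_{2n}(g_{2n}))\bigr)=0
\]
for all $\gamma\in\Gal(\overline K/K)$ and $g_i\in\Gal_\p$. By (A1) and the theorem of Nyssen and Rouquier \cite{Ny}, the image of $\mathrm{tr}$ in $A$ is the trace of a continuous lift $\rho_A$ of $\rho_\pi$. The image of $\rho_A$ spans $\mathrm M_{2n}(A)$.

Let $\mathfrak b_i$ be the ideal of $A[\rho_A(\Gal_\p)]$ spanned by the $\rho_A(g)-\psi_i(g)$. The trace identity gives $\mathfrak b_1\cdots\mathfrak b_{2n}=0$. So the stable submodules $\Fil_i=\mathfrak b_{i+1}\cdots\mathfrak b_{2n}A^{2n}$ satisfy $\Fil_0=0$, and $\Gal_\p$ acts on $\Fil_i/\Fil_{i-1}$ by $\psi_i$. Choose $g$ in the inertia group such that the $\psi_i(g)$ are distinct modulo $\m$. Then $A^{2n}$ is the direct sum of the eigenspaces of $g$, and $\Fil_i$ is the sum of the first $i$ of them. Reducing modulo $\m$ shows that each is free of rank one.
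\end{proof}

\subsection{The derivative of the Hecke eigenvalue}
The next lemma is a form of the argument of Greenberg and Stevens \cite{GS}.

\begin{lemma}\label{kummer}
Let $A'$ be a finite local $E$-algebra with residue field $E$ and maximal ideal $\m'$. Let $\theta:F_\p^\times\to1+\m'$ be a continuous character. Suppose that a class $\bq\in H^1(F_\p,E(1))$ with $\ord(\bq)\neq0$ lifts to $H^1(F_\p,A'(\theta)(1))$. Then:
\begin{itemize}
\item[(i)] the homomorphism $\theta-1:F_\p^\times\to\m'/\m'^2$ vanishes on $\bq$;
\item[(ii)] if $\theta$ is unramified, it is trivial.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the ideal generated by the values of $\theta-1$. Then $\theta-1$ induces a homomorphism $d\theta:F_\p^\times\to\mathfrak a/\m'\mathfrak a$. Take a cocycle $c$ lifting $\bq$ and reduce it modulo $\m'\mathfrak a$. Project its cocycle relation onto $\mathfrak a/\m'\mathfrak a$ along an $E$-linear complement. The result says that the cup product of $d\theta$ with $c\bmod\m'$ is a coboundary. By local class field theory, $d\theta(\bq)=0$. This gives (i). If $\theta$ is unramified, then $d\theta$ is a multiple of $\ord$, so $d\theta=0$. Then $\mathfrak a=\m'\mathfrak a$, and $\mathfrak a=0$.
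\end{proof}

\begin{proposition}\label{alpha}
For every $\p\in S$, both halves of the tuple $\tilde\delta_\p$ are admissible. For $\p\in S_\chi$ we have $\tilde\delta_{\p,n}/\tilde\delta_{\p,n+1}=\alpha_\p^{\ord}$, where
\[
\alpha_\p-1\in w_\p A,\qquad\alpha_\p\equiv1-2w_\p\cL_\p(\ell)\pmod{\m^2}.
\]
\end{proposition}

\begin{proof}
Suppose that $\delta_{\p,i}=\delta_{\p,i+1}$. By Lemma \ref{flag}, the class $\bq_{\p,i}$ lifts to $H^1(F_\p,A(\theta)(1))$, where $\theta=\cyc^{-1}\psi_i/\psi_{i+1}$. For $i\neq n$ the character $\theta=\tilde\delta_{\p,i}/\tilde\delta_{\p,i+1}$ is unramified, so it is trivial by Lemma \ref{kummer}(ii).

For $i=n$ we have $\theta=\kappa_\p^2\alpha_\p^{\ord}$. This is unramified modulo $w_\p A$, so Lemma \ref{kummer}(ii) for $A/w_\p A$ gives $\alpha_\p-1\in w_\p A$. Lemma \ref{kummer}(i) gives
\[
2w_\p\ell_\p(\bq_\p)+(\alpha_\p-1)\ord(\bq_\p)\in\m^2 .\qedhere
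\]
\end{proof}

Let $\Phi:\Ind_{\bar B}^{G_S}\cN\to\cC\otimes D$ be the map given by (H2). If $i\neq n$ and $\delta_{\p,i}=\delta_{\p,i+1}$, then Proposition \ref{alpha} shows that the action of $T$ on $\cN$ extends to $\bar P_{\p,i}$.

\begin{lemma}\label{kills}
For such $\p$ and $i$, the map $\Phi$ kills $\Ind_{\bar P_{\p,i}}^{G_S}\cN$.
\end{lemma}

\begin{proof}
Suppose not. Take a composition series of the $A$-module $\cN$, and consider the first term on whose induction $\Phi$ is non-zero. We obtain a non-zero continuous map from $\Ind_{\bar P_{\p,i}}^{G_S}\delta$ to the $\cH$-eigenspace of $\pi$ in $\cC\otimes D$. By density it is non-zero on smooth vectors. By \eqref{rigid}, the smooth vectors of this eigenspace form a sum of copies of the generic representation $\bigotimes_\p\pi_\p$. The smooth vectors of the source have no generic subquotient, which is a contradiction.
\end{proof}

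\section{The exceptional zero formula}\label{formula}

Let $\tilde D$ be the quotient of $E[t,w_\p:\p\in S_\chi]$ by the monomials of degree $r+1$, and put
\[
\tilde\chi=\chi\exp(t\ell):\cG\longrightarrow\tilde D^\times .
\]
We extend $\Phi$ linearly to $\tilde D$ and to its quotients.

By Proposition \ref{alpha}, we may form the $A$-modules $I_\p$ of \S\ref{local} from $\tilde\delta_\p$. We lift $f^\circ_\p$ and $f^\pm_\p$ to them, keeping $f^\circ_\p$ invariant under $H(\cO_{F_\p})$. Let $f=\otimes f_\p$ with $f_\p\in I_\p$, and let $m\in\cN$. Let $\beta$ be a continuous function near the support of $f$, with values in $\tilde D$ or a quotient, which transforms on the left under $\prod_\p\bar P$ by $\kappa\circ\nu$. Lifting $f$ as in \S\ref{measure} gives a vector $f\beta m$ in the domain of $\Phi$. By Lemma \ref{kills}, $\Phi(f\beta m)$ does not depend on the lift.

Choose $\tilde\phi\in\cN$ lifting $\phi$, and define
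\[
L(w,t)=\cP_{\tilde\chi}\Bigl(\Phi\bigl(f^\circ\,\kappa(y)\,\tilde\chi(x)\,\tilde\phi\bigr)\Bigr)\in\tilde D .
\]
The integrand is locally constant by \eqref{xy}. By \eqref{mn}, $A$ acts on $\cN/\n\cN$ through its residue field. So the uniqueness in (H2) and \eqref{interp} give
\begin{equation}\label{wzero}
L(0,t)=\int_\cG\tilde\chi\,d\mu_\phi=\sum_{k=0}^r\frac{t^k}{k!}\int_\cG\chi\,\ell^k\,d\mu_\phi .
\end{equation}

For $J\subseteq S_\chi$ and $\epsilon\in\{\pm1\}^J$, let $\tilde D_{J,\epsilon}$ be the quotient of $\tilde D$ by the relations $w_\p=-\epsilon_\p t$ for $\p\in J$.

\begin{proposition}\label{edges}
The image of $L(w,t)$ in $\tilde D_{J,\epsilon}$ is divisible by $t^{\#J}$. If $J=S_\chi$, it equals
\[
t^r\,\cP_\chi(\phi_\chi)\prod_{\p\in S_\chi}\cL_\p(\ell)
\]
for every choice of $\epsilon$.
\end{proposition}

\begin{proof}
We work in $\tilde D_{J,\epsilon}$. For $\p\in J$ we have $\tilde\chi_\p=\chi_\p\kappa_\p^{-\epsilon_\p}$, and therefore
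\begin{equation}\label{rewrite}
\kappa_\p(y_\p)\tilde\chi_\p(x_\p)=\chi_\p(x_\p)\,\kappa_\p(y_\p x_\p^{-\epsilon_\p}).
\end{equation}
The last factor extends continuously over $\Omega_\p^{\epsilon_\p}$. So for $f_\p\in I_\p^{\epsilon_\p}$ ($\p\in J$) and $m\in\cN$ we can put
\[
\lambda((f_\p),m)=\cP_{\tilde\chi}\Bigl(\Phi\Bigl(\prod_{\p\in J}f_\p\,\kappa_\p(y_\p x_\p^{-\epsilon_\p})\prod_{\p\in S\setminus J}f^\circ_\p\,\kappa_\p(y_\p)\tilde\chi_\p(x_\p)\cdot m\Bigr)\Bigr).
\]
By \eqref{xy}, right translation by $h\in H(F_\p)$ multiplies $\kappa_\p(y_\p x_\p^{-\epsilon_\p})$ by
\[
\kappa_\p^{\epsilon_\p}(\nu(h))=(\chi_\p\tilde\chi_\p^{-1})(\nu(h)).
\]
This shows that the integrand is locally constant. Together with \eqref{equiv}, it also shows that replacing $f_\p$ by $hf_\p$ multiplies $\lambda$ by $\chi_\p(\nu(h))^{-1}$. Moreover, an element of $A$ can be moved from any $f_\p$ to $m$. Hence $\lambda$ factors through the tensor product over $A$ of $\cN$ and the modules $(I_\p^{\epsilon_\p}\otimes(\chi_\p\circ\nu))_{H(F_\p)}$, $\p\in J$.

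By \eqref{rewrite} and Proposition \ref{euler},
\begin{equation}\label{improved}
L(w,t)=\lambda\bigl((f^\circ_\p\chi_\p(x_\p)),\tilde\phi\bigr)=\lambda\Bigl((f_\p^{\epsilon_\p}),\prod_{\p\in J}\cE_\p^{\epsilon_\p}\cdot\tilde\phi\Bigr).
\end{equation}
By Proposition \ref{alpha},
\[
\cE_\p^{\epsilon_\p}\in w_\p A,\qquad\cE_\p^{\epsilon_\p}\equiv-\epsilon_\p w_\p\cL_\p(\ell)\pmod{\m^2}.
\]
Since $\lambda$ is $D$-linear in $m$ and $-\epsilon_\p w_\p=t$ in $\tilde D_{J,\epsilon}$, the first assertion follows.

Now let $J=S_\chi$. As $\m^{r+1}\cN=0$, each Euler factor in \eqref{improved} can be replaced by its linear term. We get
\[
L(w,t)=t^r\prod_{\p\in S_\chi}\cL_\p(\ell)\cdot\lambda\bigl((f_\p^{\epsilon_\p}),\tilde\phi\bigr)\quad\text{in }E[t]/(t^{r+1}).
\]
The constant term of the last factor is the period of $\phi_\chi$ with each $f_\p^+$ replaced by $f_\p^{\epsilon_\p}$. By Proposition \ref{testglobal} it equals $\cP_\chi(\phi_\chi)$.
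\end{proof}

It remains to pass from these hyperplanes to the line $w=0$. Say that a polynomial $P\in E[w_1,\dots,w_r]$ has \emph{type} $d$ if, for every $j\geq0$, each substitution of values $\pm1$ for $j$ of the variables leaves a polynomial of degree at most $d-j$. A polynomial of negative degree is zero.

\begin{lemma}\label{cube}
Let $P$ have type $d$. If $d<r$, then $P=0$. If $d=r$, then $P$ has degree at most one in each variable.
\end{lemma}

\begin{proof}
The coefficient of $w_i^k$ in $P$ has type $d-k$ in the other $r-1$ variables. We prove the first assertion by induction on $r$, the case $r=0$ being clear. If $d<r$, the coefficients with $k\geq1$ vanish by induction, for every $i$. So $P$ is constant. It vanishes at $(1,\dots,1)$, hence $P=0$. If $d=r$, the first assertion shows that the coefficients with $k\geq2$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
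For $d\leq r$, let $L_d$ be the homogeneous part of $L(w,t)$ of degree $d$. By Proposition \ref{edges}, the polynomial $L_d(w,1)$ has type $d$. So Lemma \ref{cube} gives $L_d=0$ for $d<r$. It also shows that $L_r(w,1)$ has degree at most one in each variable. Such a polynomial is determined by its values on $\{\pm1\}^r$, and by Proposition \ref{edges} these values are all equal. Therefore
\[
L(w,t)=t^r\,\cP_\chi(\phi_\chi)\prod_{\p\in S_\chi}\cL_\p(\ell)\quad\text{in }\tilde D .
\]
Comparing with \eqref{wzero} gives the two formulas. The last assertion is Proposition \ref{testglobal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sym}]
By Tate uniformization, all the $\delta_{\p,i}$ are trivial, and $\bq_\p$ is a non-zero multiple of the Tate period $q_{\mathcal A,\p}\in F_\p^\times$. In particular $S_\chi=\{\p:\chi_\p=1\}$.

Suppose that $q_{\mathcal A,\p}$ had finite order in $\cG$. Then a power of it would lie in $\U_1(F)C^S$, and it would be algebraic. This is impossible, since the Tate period of a curve with algebraic $j$-invariant is transcendental \cite{BDGP}. So each $\cL_\p$ is a non-zero linear form in $\ell$, and their product is not identically zero. The order of vanishing now follows from Theorem \ref{main}.

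If $\cG$ has rank one, the component of $\mu_\phi$ through $\chi$ is a non-zero power series in one variable with bounded coefficients. It has finitely many zeros by Weierstrass preparation. By \eqref{interp}, its value at a finite order character $\chi'$ is a value of $\cP_{\chi'}$ on $\pi$.
\end{proof}

\end{document}
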